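# A short existence proof for travelling wave solutions in a negative nonlinear diffusion-reaction model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Li, van Heijster, Marangell and Simpson on smooth monotone travelling wave solutions of a logistic diffusion-reaction equation whose diffusivity changes sign twice. For each speed $c\ge c^*$, the entire wave comes from one invariant graph, so nothing has to be joined at the zeros of the diffusivity. We also show that the waves are always of class $C^{32}$, and that they need not be of class $C^{33}$.

## 1 Introduction

Travelling wave solutions of diffusion-reaction equations are the standard description of a population invading empty territory (Fisher 1937; Kolmogorov et al. 1937). In many populations, isolated individuals move faster than grouped ones. Johnston et al. (2017) built this difference into a lattice model. With equal proliferation rates and no death, its continuum limit is

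$$
U_t=\big(D(U)U_x\big)_x+R(U), \tag{1}
$$

where

$$
D(U)=D_i(1-4U+3U^2)+D_g(4U-3U^2),\qquad R(U)=\lambda U(1-U). \tag{2}
$$

The constants $D_i$ and $D_g\ge0$ measure the motility of isolated and grouped agents, and $\lambda>0$ is the proliferation rate. When $D_i>4D_g$, the diffusivity is negative between its two simple zeros

$$
\alpha=\frac23-\frac{\varepsilon}{2},\qquad \beta=\frac23+\frac{\varepsilon}{2},\qquad\text{where}\quad \varepsilon=\frac23\sqrt{\frac{D_i-4D_g}{D_i-D_g}}. \tag{3}
$$

Both zeros lie in $(0,1)$, except that $\beta=1$ when $D_g=0$.

Ferracuti et al. (2009) obtained travelling waves for diffusivities with this sign pattern by a comparison method. Maini et al. (2006) had treated one change of sign, and Bao and Zhou (2017) considered a quadratic diffusivity arising from cell adhesion. Berti et al. (2021) included convection. They solve a singular first-order problem on each interval where $D$ has one sign, and then paste the resulting profiles together. Cantarini et al. (2025) allow finitely many changes of sign and an accumulation term.

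For (1) with (2), Li et al. (2020) gave a geometric argument. They construct three heteroclinic orbits of a desingularised system, and refer to canard theory for the passage from one orbit to the next.

A travelling wave solution with speed $c>0$ has the form $U(x,t)=u(z)$, $z=x-ct$, where

$$
\big(D(u)u_z\big)_z+cu_z+R(u)=0,\qquad u(-\infty)=1,\quad u(+\infty)=0. \tag{4}
$$

We give a short proof of the main result of Li et al. (2020).

**Theorem 1.** *Let $D_i>4D_g$. For every*

$$
c\ge c^*:=2\sqrt{\lambda D_i},
$$

*equation (1) with (2) has a smooth travelling wave solution of speed $c$, with $0<u<1$ and $u_z<0$ on $\mathbb R$.*

Li et al. use "smooth" as the opposite of "shock-fronted", and do not name a differentiability class. Our construction directly gives a classical solution: $u$ and the flux $D(u)u_z$ are continuously differentiable, and (4) holds at every point. The next result settles all stricter readings of the word.

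**Theorem 2.** *(a) The profile constructed for Theorem 1 belongs to $C^{32}(\mathbb R)$, and it is $C^\infty$ wherever $u\ne\beta$.*

*(b) There are parameters $D_i>4D_g>0$ and $c>c^*$ for which (4) has no monotone solution in $C^{33}(\mathbb R)$.*

The simplification comes from the choice of unknown. Instead of the flux, which changes sign with $D$, we use the ratio of the slope $-u_z$ to the kinetic term $R(u)$. This ratio has two constant barriers that are valid for all $0<u<1$, whatever the sign of $D$. Exactly one invariant graph lies between them, and it gives the wave.

We prove Theorem 1 in Section 2, using only calculus and the basic existence, uniqueness and continuous dependence theorems for ordinary differential equations. Section 3 contains the proof of Theorem 2. In Section 4 we compare the argument with earlier ones and describe its scope.

**Remark 1.** Several ingredients are due to others. The inequality $(DR)'\le c^2/4$ is stated by Li et al. (2020, Section 4.4 of the arXiv version), who use it for a spectral problem and not for existence. We prove it again below. Barrier curves for monostable fronts are classical (Hadeler and Rothe 1975). That such a strong damping condition produces an invariant curve is known for pendulum equations (Levi 1988; Qian et al. 1988; see also Martins 2005). The first two steps of Lemma 2 are the antifunnel argument (Hubbard and West 1991), a simple case of the principle of Ważewski (1947). The substitution in Lemma 3, and the resonance behind Theorem 2(b), go back to Briot and Bouquet (1856). No result from these works is assumed.

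## 2 Existence of travelling wave solutions

### 2.1 Transformation and desingularisation

Fix $c\ge c^*$ and put $f(u):=4D(u)R(u)/c^2$. We look for a profile satisfying

$$
u_z=-\frac2c\,R(u)h(u), \tag{5}
$$

where $h$ is positive and continuous on $(0,1)$ and the product $fh$ is $C^1$. The flux is then $D(u)u_z=-\frac c2(fh)(u)$, so

$$
\big(D(u)u_z\big)_z+cu_z+R(u)=-\frac c2\,u_z\left((fh)'-2+\frac1h\right).
$$

The differential equation in (4) is therefore equivalent to

$$
(fh)'=2-\frac1h,\qquad 0<u<1. \tag{6}
$$

Where $f\neq0$, equation (6) says that the curve $y=h(u)$ is invariant for the system

$$
\frac{du}{d\tau}=f(u),\qquad \frac{dy}{d\tau}=G(u,y):=2-\frac1y-f'(u)\,y. \tag{7}
$$

This system has no singularity in $y>0$. One estimate is enough to analyse it.

**Lemma 1.** *For $0<u<1$ we have $-9<f'(u)<1$.*

*Proof.* Let $\theta=1-D_g/D_i\in[0,1]$. Then $f(u)=(c^*/c)^2\,u(1-u)\big(1-\theta u(4-3u)\big)$, and hence

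$$
f'(u)=\left(\frac{c^*}{c}\right)^2\Big(1-u\big(2+\theta q(u)\big)\Big),\qquad q(u)=12u^2-21u+8=12\left(u-\frac78\right)^2-\frac{19}{16}.
$$

On $(0,1)$ we have $-2<q<8$, so $0<u(2+\theta q)<10$. Since $c\ge c^*$, the claim follows. $\square$

### 2.2 Phase plane analysis in a single strip

Consider the strip $S=(0,1)\times[1/5,1]$. The first equation of (7) does not involve $y$. Since $f(0)=f(1)=0$, its solutions starting in $(0,1)$ stay there for all $\tau\in\mathbb R$. By Lemma 1,

$$
G(u,1)=1-f'(u)>0,\qquad G(u,1/5)=-3-f'(u)/5<0. \tag{8}
$$

So the vector field points strictly outwards along both horizontal edges, and every point of $S$ remains in $S$ for all negative time.

**Lemma 2.** *There is a continuous function $h:(0,1)\to[1/5,1]$ such that $fh$ is $C^1$ and (6) holds on all of $(0,1)$. It is $C^\infty$ wherever $f\ne0$.*

*Proof.* Let $\Gamma$ be the set of points of $S$ that also remain in $S$ for all positive time. This set is invariant under (7). We show that it is the graph of the required function.

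*Every vertical segment of $S$ meets $\Gamma$.* Fix $a\in(0,1)$, and let $u(\tau)$ solve the first equation of (7) with $u(0)=a$. Flow the segment $\{u(T)\}\times[1/5,1]$ backwards for a time $T>0$. The image is nonempty and compact, and it consists of exactly those points of $\{a\}\times[1/5,1]$ that remain in $S$ up to time $T$. These sets decrease as $T$ grows. They therefore have a common point, which lies in $\Gamma$.

*It meets $\Gamma$ only once.* Suppose that $(u(\tau),y_1(\tau))$ and $(u(\tau),y_2(\tau))$ are solutions in $\Gamma$ with $\delta:=y_2-y_1>0$. Since $y_1y_2\le y_1\le1-\delta$ and $f'<1$,

$$
\frac{d\delta}{d\tau}=\left(\frac1{y_1y_2}-f'(u)\right)\delta\ \ge\ \left(\frac1{1-\delta}-1\right)\delta\ \ge\ \delta^2 .
$$

Thus $\delta$ grows without bound, which is impossible in $S$. Hence $\Gamma$ is the graph of a function $h:(0,1)\to[1/5,1]$.

*The function $h$ is continuous.* An orbit that leaves $S$ enters the open set where $0<y<1/5$ or $y>1$. By continuous dependence, so do the orbits of all nearby points. Hence $\Gamma$ is closed in $S$. A function with a closed graph and values in a compact interval is continuous.

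*It solves (6).* By invariance, the solution through $(a,h(a))$ satisfies $y(\tau)=h(u(\tau))$. If $f(a)\ne0$, then $\tau\mapsto u(\tau)$ has a $C^\infty$ local inverse. So $h$ is $C^\infty$ near $a$, and the chain rule gives $fh'=G(u,h)$, which is (6). Finally, $fh$ and $2-1/h$ are continuous on all of $(0,1)$. By the mean value theorem, (6) therefore also holds at the finitely many zeros of $f$. $\square$

It remains to integrate (5). With $h$ from Lemma 2, define

$$
z(u)=-\frac c2\int_{1/2}^{u}\frac{ds}{R(s)h(s)},\qquad 0<u<1.
$$

This function is $C^1$ with negative derivative. Since $h\le1$ and $1/R$ is not integrable at either endpoint, $z\to+\infty$ as $u\to0$ and $z\to-\infty$ as $u\to1$.

Its inverse $u:\mathbb R\to(0,1)$ is thus a $C^1$ solution of (5), with $u_z<0$ and the limits required in (4). The flux $-\frac c2(fh)(u)$ is $C^1$, and (6) gives (4) at every $z\in\mathbb R$. Theorem 1 is proved. $\square$

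**Remark 2.** The usual oscillation argument shows that $c^*$ is the least speed of a nonnegative classical wave. Such a wave is positive: a zero would be a double zero, and uniqueness for (4) near $u=0$ would force $u\equiv0$. The ratio $r=D(u)u_z/u$ satisfies

$$
D(u)\,r_z=-\big(r^2+cr+\lambda(1-u)D(u)\big).
$$

If $0<c<c^*$, then $r_z\le-\gamma(1+r^2)$ for some $\gamma>0$ and all large $z$, because $u\to0$. This contradicts the boundedness of $\arctan r$.

## 3 Regularity analysis

By (5), if $h$ is $C^k$ then $u$ is $C^{k+1}$. In view of Lemma 2, we only have to examine $h$ at the zeros of $D$.

### 3.1 Higher derivatives at the zeros of the diffusivity

**Lemma 3.** *Let $y(s)$ be continuous near $s=0$. Suppose that, for $s\ne0$, it is $C^1$ and satisfies $sy'=H(s,y)$, where $H$ is $C^\infty$ near $(0,y(0))$ and vanishes at that point. Put $\mu=H_y(0,y(0))$, and let $k\ge0$ be an integer. If $\mu<0$ or $\mu>k$, then $y$ is $C^k$ near $0$.*

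*Proof.* We use induction on $k$, the case $k=0$ being assumed. Let $k\ge1$. After subtracting a constant we have $y(0)=0$. Write $H=Py+Qs$, with $P$ and $Q$ of class $C^\infty$ and $P(0,0)=\mu$.

On either side of $0$, let $E$ be a positive solution of $sE'=-P(s,y(s))E$. Then $E=|s|^{-\mu+o(1)}$ as $s\to0$, and

$$
(Ey)'=EQ,\qquad (Es)'=E(1-P).
$$

If $\mu<0$, then $Ey$ and $Es$ both tend to $0$. If $\mu>1$, then $|Es|\to\infty$. L'Hôpital's rule applies in both cases (in the second it needs no assumption on the numerator). It gives

$$
v(s):=\frac{y(s)}{s}=\frac{Ey}{Es}\longrightarrow\frac{Q(0,0)}{1-\mu}=:v(0)
$$

from both sides. For $s\neq0$, the continuous function $v$ satisfies

$$
sv'=\widetilde H(s,v):=\big(P(s,sv)-1\big)v+Q(s,sv).
$$

Here $\widetilde H(0,v(0))=0$ and $\widetilde H_v(0,v(0))=\mu-1$, so $v$ is $C^{k-1}$ by induction. Since $y'=v+\widetilde H(s,v)$, including at $s=0$, the function $y$ is $C^k$. $\square$

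Let $a\in(0,1)$ be a zero of $D$. As $f(a)=0$ and $h$ is continuous, $(fh)'(a)=f'(a)h(a)$. Thus (6) gives the first identity below, and squaring it gives the second:

$$
f'(a)h(a)+\frac1{h(a)}=2,\qquad \rho+2+\frac1\rho=\frac4{f'(a)},\qquad\text{where}\quad\rho:=\frac1{f'(a)h(a)^2}. \tag{9}
$$

The zero is simple, so Lemma 3 applies to $y(s)=h(a+s)$ with

$$
H(s,y)=\frac{s}{f(a+s)}\,G(a+s,y),\qquad \mu=\rho-1 .
$$

At $a=\alpha$ we have $f'(\alpha)<0$. Hence $\mu<0$, and $h$ is $C^\infty$ there.

At $a=\beta<1$ we have $0<f'(\beta)<1$ and $h(\beta)\le1$, so $\rho>1$. Using $D(u)=D_i(u-\alpha)(u-\beta)/(\alpha\beta)$ and $\alpha+\beta=4/3$, we find

$$
\left(\frac{c}{c^*}\right)^2f'(\beta)=\frac{(\beta-\alpha)(1-\beta)}{\alpha}=2-2\alpha-\frac4{9\alpha}\ \le\ 2-\frac{4\sqrt2}{3}=\frac{4}{18+12\sqrt2}, \tag{10}
$$

with equality at $\alpha=\sqrt2/3$. By (9), $\rho+1/\rho\ge16+12\sqrt2>32.9$. Therefore $\rho>32$ and $\mu>31$. So $h$ is $C^{31}$ and $u$ is $C^{32}$, which proves Theorem 2(a). $\square$

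### 3.2 Loss of smoothness at a resonance

Put $N=33$, and choose $c$ so that $4/f'(\beta)=N+2+1/N$. Since $35>18+12\sqrt2$, formula (10) shows that $c>c^*$ for all $\alpha$ close to $\sqrt2/3$. This corresponds to an open interval of values of $\varepsilon$ in (3). Take $\varepsilon$ in this interval, and suppose that (4) has a monotone solution $u\in C^{N}(\mathbb R)$.

At a zero of $u_z\le0$ we also have $u_{zz}=0$, and then $R(u)=0$ by (4). Hence $u_z<0$ wherever $0<u<1$. So (5) defines a positive function $h\in C^{N-1}(0,1)$ that solves (6), and (6) shows that $fh\in C^N$.

By (9), $h(\alpha)<1/2$. The function $h$ cannot reach $1$ for a first time in $(\alpha,\beta)$, because there $f<0$ and (8) would give $h'<0$. Thus $h(\beta)\le1$. It follows that $\rho>1$ at $\beta$, and (9) forces $\rho=N$.

Now set

$$
W(s)=\frac{(fh)(\beta+\varepsilon s)}{\varepsilon f'(\beta)h(\beta)},\qquad 
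g(s)=\frac{f(\beta+\varepsilon s)}{\varepsilon f'(\beta)}=s(1+s)\left(1+\frac{\varepsilon s}{\beta}\right)\left(1-\frac{\varepsilon s}{1-\beta}\right).
$$

Multiplying (6) by $fh$ and using (9) gives $WW'=(N+1)W-Ng$. Write $g=\sum g_ns^n$ and $W=s+\sum_{n=2}^Nw_ns^n+o(s^N)$. Comparing Taylor coefficients yields

$$
(N-n)\,w_n=Ng_n+\frac{n+1}2\sum_{j=2}^{n-1}w_jw_{n+1-j},\qquad 2\le n\le N. \tag{11}
$$

By (3), each $g_n$ is a rational function of $\varepsilon$ with no pole in $[0,2/3)$. The equations with $n<N$ determine $w_2,\dots,w_{N-1}$ as functions of the same kind. The equation with $n=N$ then requires its right-hand side, a rational function $\Omega(\varepsilon)$, to vanish.

At $\varepsilon=0$ we have $g=s+s^2$. The recursion then makes all of $w_2,\dots,w_{N-1}$ positive, so $\Omega(0)>0$. Hence $\Omega$ has only finitely many zeros. For every other $\varepsilon$ in our interval, no monotone $C^{33}$ solution exists. This proves Theorem 2(b). $\square$

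## 4 Summary and future work

### 4.1 Summary of results

We obtained the travelling wave solutions for all $c\ge c^*$, including $c=c^*$, from one polynomial inequality and one strip.

The proof of Li et al. (2020) classifies four equilibria, orders two speed thresholds, compares eigenvectors with a nullcline, and applies the Poincaré–Bendixson theorem in three trapping regions. It then needs canard theory to cross $u=\alpha$ and $u=\beta$, a step whose details are omitted there. The comparison approach, as presented by Berti et al. (2021), needs an existence theory for singular problems on each subinterval, followed by pasting and an analysis of the slopes at the junctions.

None of these steps occurs in Section 2, which uses neither the sign of $D$ nor the position of its zeros. The slope of the wave is continuous across those zeros because $\Gamma$ is closed. One further calculus lemma gives $C^{32}$ regularity, which is the largest number of derivatives valid for all admissible parameters.

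### 4.2 Other diffusivity functions

The proof of Lemma 1 is unchanged for $-1/4\le\theta\le1$. Section 2 therefore gives classical monotone waves for all $c\ge c^*$ whenever $D_i>0$ and $0\le D_g\le5D_i/4$. This includes the case $D_i=4D_g$, in which $D$ has a double zero.

For general $D$ and $R$, the method requires $(DR)'<c^2/4$ on $(0,1)$. This costs nothing for (2) with $D_i>4D_g$, because $(DR)'$ is largest at $u=0$. When the maximum lies elsewhere, comparison methods can reach lower speeds. It would be interesting to see how much of that range can be recovered by giving the strip a nonconstant upper edge.
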